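# Completeness of the matrix KP Hamiltonians for the elliptic spin Calogero-Moser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poles and residues of elliptic solutions to the $n\times n$ matrix KP hierarchy are known to move in the time $t_m$ according to a Hamiltonian $H_m$ of the $N$-particle elliptic spin Calogero-Moser model. We prove the converse: the sequence $H_m$ accounts for all spectral integrals of the model. It determines the spectral curve uniquely, and every coefficient of the curve is a rational function of the $H_m$. Exactly $Nn-n(n-1)/2$ of these Hamiltonians are independent, and they can be chosen among the first $N(n+1)$. For generic elliptic solutions, every multi-component KP flow is a finite linear combination of matrix KP flows. For $n\ge2$ these statements fail in the rational and trigonometric limits, where only $N$ Hamiltonians are independent.

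**Contents**

1. Introduction
2. The matrix KP hierarchy
3. The spectral curve
4. Dynamics of poles and residues in the higher times
5. Independence of the branches
6. Recovering the spectral curve from the Hamiltonians
7. How to choose independent Hamiltonians
8. The case of two particles
9. Rational and trigonometric limits

Appendix A: Independence of the spectral invariants

Appendix B: Moments of elliptic functions

## 1 Introduction

The Kadomtsev-Petviashvili (KP) hierarchy describes commuting deformations, in times $t_1,t_2,\ldots$, of a pseudo-differential operator
$$\mathcal L=\partial_x+u_1\partial_x^{-1}+u_2\partial_x^{-2}+\ldots \tag{1.1}$$
For solutions that are rational, trigonometric or elliptic in $x$, it reduces to a finite-dimensional system for the poles. The works [1, 2] revealed that this is the Calogero-Moser system. The higher times were treated by Shiota [3] for rational solutions and by Prokofev and Zabrodin [4] for elliptic ones.

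In the matrix KP hierarchy the $u_i$ are $n\times n$ matrices. Krichever, Babelon, Billey and Talon [5] studied the solutions with
$$u_1=-\sum_{i=1}^N \mathbf a_i\mathbf b_i^T\,\wp(x-x_i),\qquad \mathbf b_i^T\mathbf a_i=1, \tag{1.2}$$
where $\mathbf a_i,\mathbf b_i\in\mathbb C^n$. We assume throughout that $n\le N$. The evolution in $t_2$ is that of the elliptic spin Calogero-Moser (Gibbons-Hermsen [6]) model. The model has a Lax matrix $L(\lambda)$, and its spectral curve $\det(kI-L(\lambda))=0$ depends on
$$d=Nn-\frac{n(n-1)}2 \tag{1.3}$$
parameters, the spectral invariants. This is half the dimension of the fully reduced phase space [5].

Prokofev and Zabrodin [7] extended the correspondence to all times. Put $k=z+\zeta(\lambda)$, and let $\lambda_\alpha(z)$ be the branches of the curve that tend to $0$ as $z\to\infty$. Their result is that the flow $t_m$ has the Hamiltonian $H_m$ defined by
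$$h(z):=\sum_\alpha\lambda_\alpha(z)=-Nz^{-1}-\sum_{m\ge1}H_mz^{-m-1}. \tag{1.4}$$
Ben-Zvi and Nevins [8, 9] had earlier given a geometric form of the correspondence, which includes collisions and the multi-component KP flows. They showed that the Hamiltonians generate all flows of their construction for so-called simple framings, in particular for $n=1$.

These results embed the matrix KP hierarchy into the Calogero-Moser one. They do not say how large the image is when $n\ge2$. The degenerate cases suggest that it is small. There the $H_m$ are traces of polynomials in a single $N\times N$ matrix [10, 11], so only $N$ of them are independent, although the curve still has $d>N$ parameters.

Our main result is that in the elliptic case the image is everything. For every period lattice and all $n\le N$, the following statements hold.

**(A)** Two spectral curves that have the same values of $H_m$ for all sufficiently large $m$ coincide. The curves may be singular, reducible or non-reduced.

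**(B)** The algebra $\mathbb C[H_1,H_2,\ldots]$ is generated by finitely many Hamiltonians $H_1,\ldots,H_{m_0}$. Its normalization is the algebra of all spectral invariants. In particular, every spectral invariant is a rational function of the $H_m$.

**(C)** Exactly $d$ of the $H_m$ are functionally independent, and they can be chosen among $H_1,\ldots,H_{N(n+1)}$. For all but finitely many elliptic curves (the condition is given in section 7), one such choice is
$$H_{c+lN},\qquad 1\le c\le N,\quad 0\le l<\min(c,n). \tag{1.5}$$

**(D)** Suppose that the spectral curve is irreducible, or that $G=\sum_i\mathbf a_i\mathbf b_i^T$ has $n$ distinct nonzero eigenvalues. Then the flow of any spectral invariant is a linear combination of $\partial_{t_1},\ldots,\partial_{t_{m_0}}$, with coefficients that depend only on the curve. In the second case this applies to every flow $\partial_{t_{\alpha,m}}$ of the multi-component KP hierarchy.

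Thus, on generic elliptic solutions, the matrix KP hierarchy, the multi-component KP hierarchy and the spin Calogero-Moser hierarchy have the same orbits, of dimension $d$. The bound in (C) is explicit. We do not obtain an explicit bound for $m_0$.

To make the paper self-contained, we also derive the direct correspondence, which is not new in itself. We do so from a closed formula for the wave function, valid at every point of the phase space:
$$\Psi=\Bigl(I-\sum_{l\ge0}z^{-l-1}\operatorname*{res}_{\lambda=0}\ \lambda^{-1}\sum_{i,j}\frac{\sigma(x-x_i+\lambda)}{\sigma(x-x_i)\sigma(\lambda)}\,\bigl(K^l(\lambda)\bigr)_{ij}\,\mathbf a_i\mathbf b_j^T\Bigr)e^{xz}. \tag{1.6}$$
Here $K$ is a diagonal gauge transform of $L(\lambda)-\zeta(\lambda)I$. This is an elliptic matrix analogue of Wilson's formula [12].

The paper is organized as follows. Sections 2 and 3 fix the notation and express the $H_m$ as residues of traces. Section 4 establishes the direct correspondence. Section 5 proves that the branches $\lambda_\alpha(z)$ are algebraically independent in a suitable sense. Statements (A), (D) and (B) are proved in section 6, and (C) in section 7. Section 8 shows on an example that the statements are sharp, and section 9 explains why they fail in the degenerate cases. Two auxiliary computations are placed in the appendices.

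## 2 The matrix KP hierarchy

Let $w(x,z)=I+\sum_{j\ge1}w_j(x)z^{-j}$ be a matrix series, and let $W=I+\sum_j w_j\partial_x^{-j}$ be the operator with this symbol. Put $\Psi=we^{xz}$ and $\mathcal L=W\partial_xW^{-1}$. The matrix KP hierarchy is the system
$$\partial_{t_m}\mathcal L=[(\mathcal L^m)_+,\mathcal L], \tag{2.1}$$
where the subscripts $+$ and $-$ denote the differential part of an operator and the rest of it.

The multi-component hierarchy involves in addition the operators $\mathcal R_\alpha=We_\alpha(\partial_x)W^{-1}$, $\alpha=1,\ldots,n$. Here the $e_\alpha(z)$ are $x$-independent orthogonal idempotents with sum $I$, whose leading terms have rank one. The equations are
$$\partial_{t_{\alpha,m}}\mathcal L=[(\mathcal L^m\mathcal R_\alpha)_+,\mathcal L],\qquad \partial_{t_{\alpha,m}}\mathcal R_\beta=[(\mathcal L^m\mathcal R_\alpha)_+,\mathcal R_\beta], \tag{2.2}$$
so that $\partial_{t_m}=\sum_\alpha\partial_{t_{\alpha,m}}$.

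We use two standard facts. First, let $\mathcal R=I$ or $\mathcal R=\mathcal R_\alpha$. Equations (2.1) and (2.2) follow by differentiation from
$$\dot W=-(\mathcal L^m\mathcal R)_-W+WC(\partial_x),\qquad \dot e_\beta=[e_\beta,C], \tag{2.3}$$
where $C(z)$ is any $x$-independent matrix series. The second equation is needed only for (2.2).

Second, we need a lemma from [13]. Let $p=\sum p_j(x)z^j$ and $q=\sum q_j(y)z^j$, and let $\operatorname{res}_z$ denote the coefficient of $z^{-1}$. If
$$\operatorname{res}_z\,\partial_x^l\bigl[p(x,z)e^{(x-y)z}\bigr]q(y,z)\big|_{y=x}=0\quad\text{for all } l\ge0, \tag{2.4}$$
then the operator $\mathcal O=(\sum p_j\partial_x^j)(\sum\partial_x^j\circ q_j)$ is differential. Indeed, the left hand side of (2.4) is the coefficient of $\partial_x^{-1}$ in $\partial_x^l\mathcal O$.

## 3 The spectral curve

Let $\Lambda$ be the period lattice. For $s\in\Lambda$ put $\eta(s)=\zeta(\lambda+s)-\zeta(\lambda)$. The symbol $\operatorname{res}$ without a subscript means the residue at $\lambda=0$. We denote by $\mathcal E=\mathbb C[\wp,\wp']$ the ring of elliptic functions with poles only on $\Lambda$. For $r\ge1$, the subspace $\mathcal E_r$ of functions with poles of order at most $r$ has dimension $r$.

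### 3.1 The Lax matrix

The phase space consists of $x_i,p_i,\mathbf a_i,\mathbf b_i$ with $x_i-x_j\notin\Lambda$ for $i\ne j$ and $\mathbf b_i^T\mathbf a_i=1$. These are taken modulo the rescalings $(\mathbf a_i,\mathbf b_i)\to(q_i\mathbf a_i,q_i^{-1}\mathbf b_i)$. The symplectic structure is obtained by reduction from $\{x_i,p_j\}=\delta_{ij}$ and $\{a_i^\alpha,b_j^\beta\}=\delta_{ij}\delta_{\alpha\beta}$.

Let $A$ be the $n\times N$ matrix with columns $\mathbf a_i$, and $B$ the $N\times n$ matrix with rows $\mathbf b_i^T$. Put $F=BA$, $G=AB$ and $X=\operatorname{diag}(x_i)$. The function
$$\phi(x,\lambda)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}=\frac1\lambda+\zeta(x)+O(\lambda)$$
is symmetric in its arguments and satisfies $\phi(x,\lambda+s)=e^{\eta(s)x}\phi(x,\lambda)$. Set $\phi_{ij}=\phi(x_i-x_j,\lambda)$ for $i\ne j$, and $\phi_{ii}=\zeta(\lambda)$. Define
$$K_{ij}(\lambda)=-p_i\delta_{ij}-F_{ij}\phi_{ij}(\lambda). \tag{3.1}$$
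Then, with $\eta=\eta(s)$,
$$K=-F\lambda^{-1}+O(1),\qquad K(\lambda+s)=e^{\eta X}K(\lambda)e^{-\eta X}-\eta I. \tag{3.2}$$
The Lax matrix of [7] is $L=e^{-\zeta(\lambda)X}(K+\zeta(\lambda)I)e^{\zeta(\lambda)X}$.

### 3.2 The spectral invariants

Call a polynomial $R(k,\lambda)=k^N+\sum_jR_j(\lambda)k^{N-j}$ *admissible* if all $R_j\in\mathcal E$. We associate with it
$$f(z,\lambda)=R(z+\zeta(\lambda),\lambda)=z^N+\sum_{j=1}^Nf_j(\lambda)z^{N-j}.$$
For $R=\det(kI-L)$ we have $f=\det(zI-K)$. Since $\operatorname{rank}F\le n$, the pole of $f_j$ at $\lambda=0$ has order at most $r_j=\min(j,n)$.

Let $\mathcal S$ be the set of all admissible polynomials of degree $N$ with this property. Given $R_1,\ldots,R_{j-1}$, the condition on $f_j$ determines $R_j$ up to an element of $\mathcal E_{r_j}$. So $\mathcal S$ is an affine space of dimension $\sum_jr_j=d$.

As coordinates on $\mathcal S$ we take the coefficients $J_{j,a}$ of $\lambda^{-a}$ in $f_j$, for $a=0,2,3,\ldots,r_j$. Let $\rho_j\in\mathcal E_{r_j}$ be the function with these Laurent coefficients. Then
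$$R_j=\rho_j+(\text{an affine function of the } J_{i,a}\text{ with } i<j). \tag{3.3}$$
The *spectral invariants* are the polynomials in the $J_{j,a}$. The $J_{j,a}$ are independent functions on the phase space [5]. A short proof is given in Appendix A.

### 3.3 The branches and the Hamiltonians

Let $R$ be admissible, and let $n'$ be the order of the pole of $f$ at $\lambda=0$. The function $z^{-N}\lambda^{n'}f=\lambda^{n'}+O(z^{-1})$ is holomorphic in $\lambda$ and $z^{-1}$ near the origin, and it is not divisible by $\lambda$. Hence $f$ has $n'$ roots $\lambda_\alpha(z)$, counted with multiplicity, that tend to $0$ as $z\to\infty$. They are nonzero convergent Puiseux series in $z^{-1}$. We call them the *branches* of $R$.

Irreducibility will always be understood over the field of elliptic functions. Monic factors of an admissible polynomial are admissible. We note three properties.

* Every irreducible factor has a branch. Indeed, $f_1=R_1+N\zeta$ has residue $N\neq0$, so $n'\ge1$ for any admissible polynomial of positive degree.
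* A branch determines its irreducible factor. That factor is the minimal polynomial of $z+\zeta(\lambda_\alpha(z))$ over the field of elliptic functions of $\lambda_\alpha(z)$.
* The branches of an irreducible polynomial are simple roots. Along a branch $\partial_zf\ne0$ and $\partial_zf+\lambda_\alpha'\partial_\lambda f=0$, so $\partial_\lambda f\neq0$.

Consequently, the branches with their multiplicities determine $R$.

Integrating over a small fixed circle around $\lambda=0$, we get for large $z$
$$h(z)=\frac1{2\pi i}\oint\lambda\,\partial_\lambda\log f\,d\lambda=-\frac1{2\pi i}\oint\log(z^{-N}f)\,d\lambda. \tag{3.4}$$
The logarithm expands in power sums of the roots of $f$. Comparison with (1.4) gives
$$H_m=-\frac1{m+1}\operatorname{res}\operatorname{tr}K^{m+1}=-\frac1{m+1}\operatorname{res}\operatorname{tr}\bigl(L-\zeta(\lambda)I\bigr)^{m+1}. \tag{3.5}$$
This is a coordinate form of the Hamiltonians of [8]. Read in terms of power sums, it defines $H_m$ as a polynomial function on all of $\mathcal S$.

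Call a point of the phase space *regular* if $G$ has $n$ distinct nonzero eigenvalues $\nu_\alpha$. Let $\theta_\alpha$ be the corresponding spectral projectors of $G$. The $\nu_\alpha$ are also simple eigenvalues of $F$. So $K$ has eigenvalues $z_\alpha(\lambda)=-\nu_\alpha\lambda^{-1}+O(1)$, whose projectors $P_\alpha(\lambda)$ are holomorphic at $\lambda=0$. Since $P_\alpha(0)=\nu_\alpha^{-1}B\theta_\alpha A$, we have
$$AP_\alpha(0)=\theta_\alpha A,\qquad P_\alpha(0)B=B\theta_\alpha. \tag{3.6}$$
The branches $\lambda_\alpha=-\nu_\alpha z^{-1}+\ldots$ are the inverse functions of the $z_\alpha$. By Lagrange inversion,
$$\lambda_\alpha(z)=-\sum_{m\ge0}H_{\alpha,m}z^{-m-1},\qquad H_{\alpha,m}=-\frac1{m+1}\operatorname{res}z_\alpha^{m+1}. \tag{3.7}$$
The $\nu_\alpha$ are simple roots in $\nu$ of the polynomial $\lambda^Nf(-\nu/\lambda,\lambda)|_{\lambda=0}$. Therefore the $H_{\alpha,m}$ are holomorphic functions on a neighborhood of $R$ in $\mathcal S$.

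## 4 Dynamics of poles and residues in the higher times

In this section we show that $H_m$ generates the flow $t_m$ at every point of the phase space. We also show that $H_{\alpha,m}$ generates $t_{\alpha,m}$ at regular points.

Put $(H,P)=(H_m,I)$ in the first case and $(H,P)=(H_{\alpha,m},P_\alpha)$ in the second. Let $\kappa=K^mP$. Then $[\kappa,K]=0$ and $\delta H=-\operatorname{res}\operatorname{tr}(\kappa\,\delta K)$. A dot denotes the Hamiltonian flow of $H$. This flow preserves the constraints $F_{ii}=1$, because $H$ is invariant under the rescalings.

### 4.1 The Lax equation

We follow the usual argument for Hitchin systems. Define
$$M_{ij}(\lambda)=\operatorname*{res}_{\mu=0}\,\kappa_{ij}(\mu)\phi_{ij}(\lambda-\mu),\qquad M^+=\kappa-M.$$
The matrix $M$ has poles only on $\Lambda$. By Cauchy's formula, $M^+$ is holomorphic at $\lambda=0$, and $M^+_{ij}(0)=\operatorname{res}\kappa_{ij}\phi_{ji}$. Hamilton's equations read
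$$\dot x_i=\operatorname{res}\kappa_{ii},\quad \dot p_i=\operatorname{res}\operatorname{tr}(M\partial_{x_i}K),\quad \dot A=AM^+(0),\quad \dot B=-M^+(0)B. \tag{4.1}$$
In the second equation we used that $\partial_{x_i}K$ is regular at $\lambda=0$. It follows that $\dot G=0$ and
$$M(\lambda+s)=e^{\eta X}\bigl(M(\lambda)+\eta\dot X\bigr)e^{-\eta X}. \tag{4.2}$$

Consider $Z=\dot K-[M,K]=\dot K-[K,M^+]$. By (4.1) it has no pole at $\lambda=0$. By (3.2) and (4.2), $Z(\lambda+s)=e^{\eta X}Z(\lambda)e^{-\eta X}$.

For $i\ne j$, the ratio $Z_{ij}/\phi_{ij}$ is elliptic, has at most one simple pole, and vanishes at $\lambda=0$. Hence it is zero. The diagonal entries $Z_{ii}=-\dot p_i+[K,M]_{ii}$ are constant in $\lambda$. The function $\operatorname{tr}(M\partial_{x_i}K)$ acquires the summand $\eta[K,M]_{ii}$ under the shift by $s$. So it differs from $[K,M]_{ii}\,\zeta(\lambda)$ by an element of $\mathcal E$, and its residue is $[K,M]_{ii}$. By (4.1), $Z_{ii}=0$. We have proved that
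$$\dot K=[M,K]=[K,M^+]. \tag{4.3}$$
In particular, the spectral invariants are conserved and all the flows commute.

### 4.2 The wave function

Let $T$ and $S$ be matrix Laurent series in $\lambda$ of the form
$$T=\theta A\lambda^{-1}+T_0(\lambda),\qquad S=B\theta'\lambda^{-1}+S_0(\lambda),$$
where $T_0,S_0$ are regular and $\theta,\theta'$ are given $n\times n$ matrices. Define
$$(T|S)=\theta\theta'-\operatorname{res}\,T(zI-K)^{-1}S,$$
with the resolvent expanded in powers of $z^{-1}$. This pairing factorizes:
$$(T|S)=(T|B\lambda^{-1})\,\Omega^{-1}\,(A\lambda^{-1}|S),\qquad \Omega=(A\lambda^{-1}|B\lambda^{-1})=I+O(z^{-1}). \tag{4.4}$$

To see this, write $zI-K=D+\lambda^{-1}BA$ with $D$ regular in $\lambda$, and put $Y=\lambda I+AD^{-1}B$. Then $(zI-K)^{-1}=D^{-1}-D^{-1}BY^{-1}AD^{-1}$. Substitution gives
$$\theta\theta'\lambda^{-1}-T(zI-K)^{-1}S=uY^{-1}v-T_0D^{-1}S_0,$$
where $u=\theta-T_0D^{-1}B$ and $v=\theta'-AD^{-1}S_0$.

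Since $Y=\lambda I+O(z^{-1})$, we can divide with remainder, order by order in $z^{-1}$. We get $u=u_*+qY$ and $v=v_*+Yq'$, where $q,q'$ are regular and $u_*,v_*$ do not depend on $\lambda$. Hence $(T|S)=u_*(\operatorname{res}Y^{-1})v_*$. For $T=A\lambda^{-1}$ we have $u_*=I$, and for $S=B\lambda^{-1}$ we have $v_*=I$. This proves (4.4).

Let $U(x)$ be the matrix with columns $\mathbf a_i\phi(x-x_i,\lambda)$, and $V(y)$ the matrix with rows $\phi(x_i-y,\lambda)\mathbf b_i^T$. For them $\theta=\theta'=I$. Define
$$w(x,z)=(U(x)|B\lambda^{-1}),\qquad \tilde w(y,z)=\Omega^{-1}(A\lambda^{-1}|V(y)). \tag{4.5}$$
The function $\Psi=we^{xz}$ is (1.6). Its first coefficient is $w_1=-\sum_i\mathbf a_i\mathbf b_i^T\zeta(x-x_i)$, which gives (1.2). At regular points, summation of the residues at $\lambda=\lambda_\alpha(z)$ turns $\Psi$ into the double-Bloch function of [7], up to an $x$-independent right factor.

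By (4.4),
$$w(x+s,z)=(U(x)|e^{\eta\lambda}B\lambda^{-1})=w(x,z)\,\Omega^{-1}(A\lambda^{-1}|e^{\eta\lambda}B\lambda^{-1}).$$
The last factor does not depend on $x$, so the coefficients of $\mathcal L$ are elliptic.

At a regular point, (3.6) gives $(TP_\alpha|S)=(T|P_\alpha S)$. Therefore
$$(TP_\alpha|B\lambda^{-1})=(T|B\lambda^{-1})\,e_\alpha,\qquad e_\alpha=\Omega^{-1}(A\lambda^{-1}|P_\alpha B\lambda^{-1})=\theta_\alpha+O(z^{-1}). \tag{4.6}$$
Applying this twice shows that the $e_\alpha$ are orthogonal idempotents. Their sum is an idempotent with leading term $I$, so it equals $I$. We use them to define the $\mathcal R_\alpha$.

### 4.3 The KP equations

Suppose that $T(x,\lambda)$ is meromorphic in $\lambda$, has poles only on $\Lambda$, and satisfies $T(x,\lambda+s)=e^{\eta x}T(x,\lambda)e^{-\eta X}$. By (3.2), the product $T(x)e^{(x-y)K}V(y)$ is doubly periodic in $\lambda$. The residue theorem gives
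$$\operatorname{res}\,\partial_x^l\bigl[T(x)e^{(x-y)K}\bigr]V(y)\big|_{y=x}=0,\qquad l\ge0. \tag{4.7}$$

For $T=U$, this is (2.4) with $p=w$ and $q=\tilde w$. Hence the operator $\sum_j\partial_x^{-j}\circ\tilde w_j$ is $W^{-1}$.

By (4.2), we can also take
$$T=\dot U+UM=T_1+UPK^m,\qquad T_1=\dot U-UM^+.$$
By (4.1), $T_1$ is regular at $\lambda=0$, so we assign it $\theta=0$. Then $\hat w=(T_1|B\lambda^{-1})$ is $O(z^{-1})$. Now (4.7) is (2.4) with $p=\hat w+z^mwe$ and $q=\tilde w$, where $e=I$ or $e=e_\alpha$. Let $\hat W$ be the operator with symbol $\hat w$. We conclude that $\hat WW^{-1}+\mathcal L^m\mathcal R$ is differential, that is,
$$\hat W=-(\mathcal L^m\mathcal R)_-W.$$

Finally, differentiate (4.5) using (4.3). The matrix $S_1=(\dot B+M^+B)\lambda^{-1}$ is regular, and we assign it $\theta'=0$. We find
$$\dot w=(T_1|B\lambda^{-1})+(U|S_1)=\hat w+wC,\qquad C=\Omega^{-1}(A\lambda^{-1}|S_1).$$
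In the same way, the derivative of $we_\beta=(UP_\beta|B\lambda^{-1})$ equals $\hat we_\beta+we_\beta C$. Hence $\dot e_\beta=[e_\beta,C]$. These are equations (2.3), and the direct correspondence is established.

## 5 Independence of the branches

The main difference from the degenerate cases comes from the following observation. Let $\mathcal C$ be a compact Riemann surface, let $\lambda_\alpha:\mathcal C\to\mathbb C/\Lambda$ be holomorphic maps, and let $c_\alpha\in\mathbb C$. Then
$$\sum_\alpha c_\alpha\,\eta\Bigl(\oint_\gamma d\lambda_\alpha\Bigr)=0\ \text{ for all cycles }\gamma\quad\Longrightarrow\quad\sum_\alpha\bar c_\alpha\,d\lambda_\alpha=0. \tag{5.1}$$
Indeed, $\eta$ is additive, so $\eta(s)=\xi s+\xi'\bar s$ with constants $\xi,\xi'$. The Legendre relation gives $\xi'\ne0$. The harmonic form $\sum c_\alpha(\xi\,d\lambda_\alpha+\xi'\,\overline{d\lambda_\alpha})$ has zero periods, so it vanishes. Its antiholomorphic part gives (5.1).

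With a branch $\lambda_\alpha(z)$ we associate the field
$$\mathbb F_\alpha=\mathbb C\bigl(\wp(\lambda_\alpha),\ \wp'(\lambda_\alpha),\ z+\zeta(\lambda_\alpha)\bigr)$$
of Puiseux series. It is the function field of the normalization $\Gamma_\alpha$ of a component of the curve $R=0$. The derivative $\lambda_\alpha'=-\partial_zf/\partial_\lambda f$, computed from the irreducible factor, belongs to $\mathbb F_\alpha$. So this field is closed under $d/dz$. Note that $\lambda_\alpha'$ is not constant, since it is nonzero and tends to $0$. We also put $\mathbb F_0=\mathbb C(z)$ and $\Gamma_0=\mathbb P^1$.

**Independence property.** *If $\lambda_1,\ldots,\lambda_r$ are distinct branches of any admissible polynomials, then the fields $\mathbb F_0,\mathbb F_1,\ldots,\mathbb F_r$ are algebraically independent over $\mathbb C$.*

Results of this type for first order autonomous equations are due to Rosenlicht [14], Hrushovski and Itai [15], and Noordman, van der Put and Top [16]. The first step below is the differential form argument of Ax [17] and Rosenlicht. In the second step, (5.1) replaces the general theory.

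Suppose the property fails, and let $\mathcal I\subset\{0,\ldots,r\}$ be a minimal dependent set of indices. Then $|\mathcal I|\ge2$. The compositum $\mathbb K$ of the corresponding fields is the function field of an irreducible hypersurface $\mathcal X\subset\prod_{\alpha\in\mathcal I}\Gamma_\alpha$. By minimality, each projection of $\mathcal X$ that omits one factor is dominant.

*First step.* On $\Gamma_\alpha$ consider the differential $\omega_\alpha=dg/g'$, where $g\in\mathbb F_\alpha$ is any non-constant element. Explicitly, $\omega_0=dz$, and $\omega_\alpha=dk-d\zeta(\lambda_\alpha)$ for $\alpha\ge1$. Any $|\mathcal I|-1$ of the $\omega_\alpha$ form a basis of the rational 1-forms on $\mathcal X$. So there is a relation
$$\sum_{\alpha\in\mathcal I}c_\alpha\omega_\alpha=0,\qquad c_\alpha\in\mathbb K\setminus\{0\}, \tag{5.2}$$
unique up to a common factor. Normalize one of the $c_\alpha$ to $1$.

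The derivation $d/dz$ of $\mathbb K$ is a rational vector field on $\mathcal X$. Each $\omega_\alpha$ is closed and takes the value $1$ on this field, so its Lie derivative is zero. Applying the Lie derivative to (5.2), we get $\sum c_\alpha'\omega_\alpha=0$. One coefficient here vanishes, so all of them do. Thus the $c_\alpha$ are complex numbers. Evaluating (5.2) on the vector field gives $\sum c_\alpha=0$.

*Second step.* Choose two indices $\alpha\ne\beta$ in $\mathcal I$, with $\beta=0$ if $0\in\mathcal I$. Through a general point of $\mathcal X$ passes an irreducible curve on which all other coordinates are constant. Its normalization $\mathcal C$ maps onto both $\Gamma_\alpha$ and $\Gamma_\beta$. On $\mathcal C$ we have
$$c_\alpha\omega_\alpha+c_\beta\omega_\beta=0.$$
The periods of $\omega_\alpha$ are $-\eta(\oint d\lambda_\alpha)$, while $\omega_0$ has no periods. If $\beta=0$, then (5.1) gives $d\lambda_\alpha=0$, which is false. So $0\notin\mathcal I$, and (5.1) gives
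$$\bar c_\alpha d\lambda_\alpha+\bar c_\beta d\lambda_\beta=0\quad\text{on }\mathcal C.$$
Divide this relation by the previous one, using $d\lambda_\alpha=\lambda'_\alpha\omega_\alpha$:
$$\frac{\bar c_\alpha}{c_\alpha}\,\lambda_\alpha'=\frac{\bar c_\beta}{c_\beta}\,\lambda_\beta'. \tag{5.3}$$
This holds at a general point of $\mathcal X$, so it is an identity in $\mathbb K$. It shows that $\mathbb F_\alpha$ and $\mathbb F_\beta$ are dependent. By minimality, $\mathcal I=\{\alpha,\beta\}$, and hence $c_\alpha=-c_\beta$.

Now (5.3) reads $\lambda'_\alpha=\lambda'_\beta$. Both branches vanish at infinity, so they coincide. This contradiction proves the property.

We will use it in the following form:
$$\varphi_\alpha\in\mathbb F_\alpha,\quad \sum_{\alpha=1}^r\varphi_\alpha\in\mathbb C(z)\quad\Longrightarrow\quad\text{every }\varphi_\alpha\text{ is constant}. \tag{5.4}$$

## 6 Recovering the spectral curve from the Hamiltonians

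### 6.1 Proof of (A)

Let $R,\tilde R\in\mathcal S$ have the same $H_m$ for large $m$. Then $h-\tilde h$ is a polynomial in $z^{-1}$. Write it as $\sum m_\alpha\lambda_\alpha$, where the $\lambda_\alpha$ are distinct and $m_\alpha$ is the difference of the multiplicities of $\lambda_\alpha$ in $R$ and $\tilde R$.

Differentiating, we get $\sum m_\alpha\lambda'_\alpha\in\mathbb C(z)$. Since $\lambda_\alpha'$ is not constant, (5.4) gives $m_\alpha=0$ for all $\alpha$. So $R$ and $\tilde R$ have the same branches with the same multiplicities, and $R=\tilde R$ by section 3.3.

### 6.2 Proof of (D)

We show that, under either hypothesis of (D), the differentials $dH_m$ span the cotangent space of $\mathcal S$ at $R$.

In both cases $R$ has no multiple factors. For a regular point this is because the branches are distinct and every factor has a branch. Let $\delta R$ be a tangent vector with $\delta H_m=0$ for all $m$, and let $\delta f$ be the corresponding variation of $f$. By (3.4),
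$$0=\delta h=-\frac1{2\pi i}\oint\frac{\delta f}f\,d\lambda=\sum_\alpha\varphi_\alpha+\varrho(z),\qquad \varphi_\alpha=-\frac{\delta f}{\partial_\lambda f}\Big|_{\lambda=\lambda_\alpha(z)}.$$
Here $\varrho$ is the contribution of $\lambda=0$, which is a rational function of $z$.

When written as polynomials in $k$, both $\delta f$ and $\partial_\lambda f$ have elliptic coefficients and degree less than $N$. So $\varphi_\alpha\in\mathbb F_\alpha$, and by (5.4) each $\varphi_\alpha$ is constant.

At a regular point, $\varphi_\alpha=\delta\lambda_\alpha=O(z^{-1})$ by (3.7), so $\varphi_\alpha=0$. Then $\delta R$ is divisible by every irreducible factor of $R$. Its degree is less than $N$, so $\delta R=0$.

If $R$ is irreducible, put $c=\varphi_1$. The polynomial $\delta f+c\,\partial_\lambda f$ vanishes on a branch and has degree less than $N$, so it vanishes identically. Since $f_1=N\zeta+J_{1,0}$, its coefficient of $z^{N-1}$ is $\delta J_{1,0}-cN\wp(\lambda)$. Therefore $c=0$, and again $\delta R=0$.

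Thus, for any function $J$ holomorphic near $R$ on $\mathcal S$, we have $dJ=\sum c_m\,dH_m$ at $R$ with finitely many nonzero $c_m$. By (B), proved next, the indices $m\le m_0$ suffice. The same linear relation holds between the Hamiltonian vector fields at every point of the phase space with spectral curve $R$. Taking $J=H_{\alpha,m}$ and using section 4, we obtain
$$\partial_{t_{\alpha,m}}=\sum_{l=1}^{m_0}c^{\,l}_{\alpha,m}(R)\,\partial_{t_l}. \tag{6.1}$$
This proves (D).

### 6.3 Proof of (B)

For $g\in\mathcal E$ put
$$\langle g\rangle=\operatorname{res}\,\zeta(\lambda)g(\lambda). \tag{6.2}$$
Assign degree $j$ to the coordinates $J_{j,a}$. Let $\bar R=k^N+\sum_j\rho_jk^{N-j}$, and let $\pi_m(\bar R)$ be the $m$-th power sum of its roots.

Expand (3.5) in powers of $\zeta$. The term $\operatorname{res}\operatorname{tr}L^{m+1}$ vanishes, because $\operatorname{tr}L^{m+1}\in\mathcal E$. Using (3.3), we find
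$$H_m=\bar H_m+(\text{terms of degree}<m),\qquad \bar H_m=\langle\pi_m(\bar R)\rangle. \tag{6.3}$$

We claim that the homogeneous polynomials $\bar H_m$, $m\ge1$, have no common zero except $\bar R=k^N$.

Suppose they all vanish at $\bar R$, and suppose first that $\bar R$ depends on $\lambda$. Let $c(k)$ be its leading Laurent coefficient at $\lambda=0$. For large $k$, the zeros $\mu_\alpha(k)$ of the elliptic function $\bar R(k,\cdot)$ are non-constant and lie near $0$. Evaluating a contour integral in two ways, we get
$$\frac Nk=\frac1{2\pi i}\oint\zeta(\lambda)\,\partial_k\log\bar R\,d\lambda=\frac{c'(k)}{c(k)}-\sum_\alpha\zeta(\mu_\alpha)\mu_\alpha'.$$

Let $\mathcal C$ be the compact Riemann surface of the field generated by $k$ and the algebraic functions $\wp(\mu_\alpha)$, $\wp'(\mu_\alpha)$. The last equation says that $\sum\zeta(\mu_\alpha)d\mu_\alpha$ is single-valued on $\mathcal C$. Continuing it along a cycle $\gamma$, we obtain
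$$\sum_\alpha\eta\Bigl(\oint_\gamma d\mu_\alpha\Bigr)d\mu_\alpha=0.$$
Let $c_\alpha$ be the value of $d\mu_\alpha$ on a nonzero tangent vector at a general point of $\mathcal C$. By (5.1), $\sum\bar c_\alpha d\mu_\alpha=0$. Evaluation on the same vector gives $\sum|c_\alpha|^2=0$, which is impossible.

So $\bar R$ does not depend on $\lambda$. Then the $\bar H_m$ are the power sums of its roots, and $\bar R=k^N$. The claim is proved.

By the Nullstellensatz, for some $M$ the ideal $(\bar H_1,\ldots,\bar H_M)$ contains all monomials of large degree. By (6.3) and induction on the degree, $\mathbb C[\mathcal S]$ is a finite module over $\mathbb C[H_1,\ldots,H_M]$. Its submodule $\mathcal H=\mathbb C[H_1,H_2,\ldots]$ is then also finite. Hence $\mathcal H$ is generated as an algebra by some $H_1,\ldots,H_{m_0}$.

The map $\mathcal S\to\operatorname{Spec}\mathcal H$ is finite, and by (A) it is injective. So it is birational. Since $\mathcal S$ is an affine space, this map is the normalization. This proves (B).

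## 7 How to choose independent Hamiltonians

Introduce the Hankel determinants of the functional (6.2):
$$\Delta_r=\det\bigl(\langle\wp^{i+j}\rangle\bigr)_{0\le i,j<r}.$$
They are weighted homogeneous polynomials in the invariants $g_2,g_3$ of the lattice. For example, $\Delta_1=1$ and $\Delta_2=g_2/12$. In Appendix B we prove three facts.

1. Each $\Delta_r$ vanishes for only finitely many elliptic curves, up to isomorphism.
2. $\Delta_r$ and $\Delta_{r+1}$ never vanish simultaneously.
3. If $M\ge r$ and $\Delta_M\ne0$, then there is $\varepsilon\in\mathcal E_r$ such that the functionals $g\mapsto\langle\varepsilon^lg\rangle$, $0\le l<M$, span the dual space of $\mathcal E_r$.

For $r\le n$, put $M_r=r$ if $\Delta_r\ne0$, and $M_r=r+1$ otherwise. The condition on $\varepsilon$ in the third fact is Zariski open in $\mathcal E_n$. By the second and third facts, a general $\varepsilon\in\mathcal E_n$ therefore satisfies it for all pairs $(r,M_r)$ at once.

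We compute the differentials of the $\bar H_m$ at the point $\bar R=k^N-\varepsilon(\lambda)$. On the one hand, $\log(k^{-N}\bar R)=-\sum_m\pi_mk^{-m}/m$. On the other hand,
$$\delta\log\bar R=\frac{\sum_c\delta\rho_c\,k^{N-c}}{k^N-\varepsilon}=\sum_{c=1}^N\sum_{l\ge0}\varepsilon^l\,\delta\rho_c\,k^{-c-lN}.$$
Hence
$$\delta\bar H_{c+lN}=-(c+lN)\,\langle\varepsilon^l\,\delta\rho_c\rangle,\qquad \delta\rho_c\in\mathcal E_{r_c}. \tag{7.1}$$

The Jacobian matrix thus splits into $N$ blocks, one for each $c$. By the choice of $\varepsilon$, the rows $0\le l<M_{r_c}$ of the $c$-th block have rank $r_c$. So $d=\sum_c r_c$ of the corresponding $\bar H_m$ are algebraically independent.

Polynomials with algebraically independent leading forms are algebraically independent. Hence the corresponding $H_m$ are independent on $\mathcal S$. By Appendix A, they are independent on the phase space. No larger set is independent, since $\dim\mathcal S=d$.

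The indices used do not exceed $N+nN$. If
$$\Delta_2\Delta_3\cdots\Delta_n\ne0, \tag{7.2}$$
they are exactly those in (1.5). By the first fact, (7.2) excludes only finitely many elliptic curves. This proves (C).

## 8 The case of two particles

Let $N=n=2$, so that $d=3$. A common shift of the momenta shifts $z$ in $h(z)$, so it suffices to consider $p_1=-p_2=p$. The spectral curve is
$$k^2=e+u\,\wp(\lambda),\qquad u=F_{12}F_{21}=1-\det G,\qquad e=p^2-u\,\wp(x_1-x_2).$$
The odd Hamiltonians vanish by parity. Substituting $\zeta=\lambda^{-1}-\frac{g_2}{60}\lambda^3-\frac{g_3}{140}\lambda^5-\ldots$ into (3.5), we get
$$H_2=2e,\qquad H_4=2e^2+\frac{g_2}6u^2-\frac{g_2}{30},$$
$$H_6=2e^3+\frac{g_2}2e(u^2-1)+g_3\Bigl(\frac{u^3}5+\frac{u^2}2-\frac1{70}\Bigr).$$

If $g_2\ne0$, the first independent triple is $H_1,H_2,H_4$, as in (1.5). If $g_2=0$, one has to go up to $H_6$. So the bounds $Nn$ (under (7.2)) and $N(n+1)$ (in general) are both attained.

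No $H_m$ contains a term linear in $u$, because $\operatorname{res}\zeta^l\wp=0$ for all $l\ge 0$. Therefore $u$ is not a polynomial in the $H_m$, and the normalization in (B) cannot be omitted.

For the same reason, the $dH_m$ do not span $du$ at $u=0$. There the curve is reducible and $G$ has a double eigenvalue. So some hypothesis in (D) is necessary.

## 9 Rational and trigonometric limits

In the limits considered in [7], the parameter $z$ becomes
$$z=k-\lambda^{-1}\qquad\text{or}\qquad z=k-\gamma\coth(\gamma\lambda).$$
In the trigonometric case this includes a Gaussian renormalization of the tau-function. In both cases $z$ is a single-valued function on the spectral curve. Its differential has no periods, so the argument based on (5.1) does not apply.

The argument of section 7 breaks down as well. With $\zeta$ replaced by $\lambda^{-1}$ or $\gamma\coth(\gamma\lambda)$, the functional (6.2) becomes evaluation at $\lambda=\infty$ on polynomials in $\wp$. Hence $\Delta_r=0$ for all $r\ge2$.

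The conclusions themselves fail there. By [7, 10, 11], the $H_m$ are traces of polynomials in an $N\times N$ matrix without spectral parameter, so at most $N$ of them are independent. The spectral curve still has $d$ parameters [5], and $d-N=(n-1)(N-n/2)$ is positive for $n\ge2$.

## Appendix A: Independence of the spectral invariants

Fix the $x_i$. By (3.1), $J_{j,a}$ has degree at most $j-a$ in the momenta. Its part of this degree is the coefficient of $z^{N-j}\mu^a$ in
$$\det\bigl(zI+\operatorname{diag}(p_i)+\mu F\bigr)=\prod_i(z+p_i)\,\det\bigl(I+\mu\mathcal M(z)\bigr),\qquad \mathcal M=\sum_i\frac{\mathbf a_i\mathbf b_i^T}{z+p_i}. \tag{A1}$$
It suffices to show that these leading parts are algebraically independent on some family of spin vectors.

Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis. Take
$$\mathbf a_i=\mathbf e_{i+1},\quad \mathbf b_i=\mathbf e_i+\mathbf e_{i+1}+\sum_{c>i+1}\beta_{ic}\mathbf e_c\qquad(i<n),$$
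$$\mathbf a_i=\mathbf e_1,\quad \mathbf b_i=\mathbf e_1+\sum_{c>1}\beta_{ic}\mathbf e_c\qquad(i\ge n).$$
Then $\mathbf b_i^T\mathbf a_i=1$. The matrix $\mathcal M$ is upper Hessenberg, with subdiagonal entries $\mathcal M_{i+1,i}=(z+p_i)^{-1}$.

Say that a parameter $\beta$ has length $a$ if it occurs on the $(a-1)$-th superdiagonal of $\mathcal M$. For $a\ge2$, the coefficient of $\mu^a$ in $\det(I+\mu\mathcal M)$ is the sum of terms involving only shorter parameters and of
$$(-1)^{a-1}\Biggl[\sum_{i=n}^N\frac{\beta_{ia}}{(z+p_i)(z+p_1)\cdots(z+p_{a-1})}+\sum_{i=1}^{n-a}\frac{\beta_{i,i+a}}{(z+p_i)\cdots(z+p_{i+a-1})}\Biggr].$$

For distinct $p_i$, these $N-a+1$ fractions are linearly independent. Each fraction in the first sum has a pole at $-p_i$, $i\ge n$, that no other fraction has. The fractions in the second sum have different last poles. After multiplication by $\prod(z+p_i)$, they form a basis of the polynomials of degree at most $N-a$.

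The coefficients of $\mu^0$ in (A1) are the elementary symmetric functions of the $p_i$. So the Jacobian of the leading parts with respect to $(p,\beta)$ is block triangular with invertible diagonal blocks. This proves the independence.

## Appendix B: Moments of elliptic functions

We prove the three facts stated in section 7. Hankel determinants of $\wp$ over a real cycle are studied in [18], but we do not need results from there.

The functional (6.2) vanishes on odd functions. It also vanishes on derivatives, since $\langle g'\rangle=\operatorname{res}\wp g=0$. Put $y=\wp$ and $\Pi(y)=\wp'^2$. For a polynomial $q(y)$ define
$$\nabla q=\frac d{d\lambda}\bigl(\wp'q(\wp)\bigr)=\Pi q_y+\tfrac12\Pi_yq.$$
Then
$$\langle\nabla q\rangle=0,\qquad \deg\nabla q=\deg q+2\quad(q\ne0). \tag{B1}$$

*The first fact.* Take $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\tau$ purely imaginary. Then $\eta(1)=\pi^2E_2(\tau)/3$, where $E_2$ is the Eisenstein series. It tends to $1$ as $\tau\to i\infty$ and to $-\infty$ as $\tau\to0$. So $\eta(1)=0$ for some $\tau$. For this lattice,
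$$\langle g\rangle=\int_0^1g(\tau/2+t)\,dt,$$
because the two sides agree on $1,\wp,\wp',\wp'',\ldots$ The function $\wp$ is real and non-constant on this path, so $\Delta_r>0$. Thus $\Delta_r$ is a nonzero weighted homogeneous polynomial in $g_2,g_3$. It vanishes for finitely many values of the $j$-invariant.

*The second fact.* We use an argument familiar from the theory of semiclassical orthogonal polynomials. If the fact is false, then $\Delta_m\ne0$ and $\Delta_{m+1}=\Delta_{m+2}=0$ for some $m\ge1$. Let $Q(y)$ be the monic polynomial of degree $m$ with $\langle Qy^j\rangle=0$ for $j<m$.

From $\Delta_{m+1}=\Delta_m\langle Qy^m\rangle$ we get $\langle Qy^m\rangle=0$. Then $\Delta_{m+2}=-\Delta_m\langle Qy^{m+1}\rangle^2$, so $\langle Qy^{m+1}\rangle=0$ as well.

Next, $\nabla(Q^2y^j)$ is the product of $Q$ and a polynomial of degree $m+j+2$. By (B1) and induction on $j$, $Q$ is orthogonal to all polynomials in $y$. By parity, it is orthogonal to all of $\mathcal E$.

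The functions orthogonal to $\mathcal E$ form an ideal that is closed under $d/d\lambda$. A nonzero ideal of this kind has no common zeros, so it contains $1$. This contradicts $\langle1\rangle=1$.

*The third fact.* We must show that the functionals $Q\mapsto\langle Q(\varepsilon)g\rangle$, on polynomials $Q$ of degree less than $M$, are linearly independent when $g$ runs over a basis of $\mathcal E_r$.

Since $\Delta_M\neq0$, the functionals $Q\mapsto\langle Q(y)y^j\rangle$, $0\le j<r$, are independent. It suffices to obtain a basis of their span as a limit of linear combinations of the given functionals. For $r\le2$ there is nothing to do: take $\varepsilon=1$ if $r=1$ and $\varepsilon=y$ if $r=2$.

For $r\ge3$, put $\nu=\lfloor r/2\rfloor$ and $\nu'=\lfloor(r-3)/2\rfloor$. A basis of $\mathcal E_r$ is formed by $y^j$, $0\le j\le\nu$, and $\wp'y^j$, $0\le j\le\nu'$. Take
$$\varepsilon=v(y)+s\,\wp'y^{\nu'},\qquad v=y+ty^\nu,$$
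with small parameters $s,t$. Divide the functionals with $g=\wp'y^j$ by $s$, and let $s\to0$. The limits are
$$\langle Q(v)y^j\rangle\quad\text{and}\quad\langle Q'(v)\Pi y^{\nu'+j}\rangle=-\bigl\langle Q(v)\,\nabla(y^{\nu'+j}/v_y)\bigr\rangle. \tag{B2}$$
The equality follows from (B1), with $1/v_y=1-t\nu y^{\nu-1}+\ldots$ expanded in powers of $t$.

If $r=2\nu+1$, put $t=0$. The polynomials paired with $Q$ in (B2) have degrees $0,\ldots,\nu$ and $\nu+1,\ldots,2\nu$, as required.

If $r=2\nu$, then $\nu'=\nu-2$. At $t=0$, the first group gives the degrees $0,\ldots,\nu$. The members of the second group with $j\ge1$ give the degrees $\nu+1,\ldots,2\nu-2$. For the remaining member we have
$$\nabla(y^{\nu-2}/v_y)=\nabla y^{\nu-2}-t\nu\,\nabla y^{2\nu-3}+O(t^2).$$
The first term has degree $\nu$, so it is removed by subtracting members of the first group. Dividing by $t$ and letting $t\to0$, we obtain the missing degree $2\nu-1$. This completes the proof.
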